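\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\nb}{\|b\|_\infty}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}

\title{A Short Proof of the Path-width Lower Bound\\ for Integer Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer Programming (IP) asks whether a system $Ax=b$ has a solution in non-negative integers. For a non-negative matrix whose column matroid has path-width $k$, dynamic programming answers this question in time $(\nb+1)^{k+\OO(1)}$, up to a polynomial factor. Fomin, Panolan, Ramanujan and Saurabh proved that the exponent cannot be lowered to $(1-\epsilon)k$ unless CNF-SAT has an algorithm exponentially faster than exhaustive search. This holds even if the running time may contain an arbitrary function of $k$, or an arbitrary function of $\nb$.

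We give a short proof of both statements by one reduction, with two equations for each literal and one for each clause. The path-width is bounded by observing that, once a few columns are deleted, at most three rows cross any cut of the natural column order. The reduction accepts clauses of any width and, unlike the original, runs in polynomial time. As a result it also excludes the exponent $k-4-\delta$ for every fixed $k\ge5$ and $\delta>0$.
\end{abstract}

\section{Introduction}

An instance of \emph{Integer Programming}, or (IP), consists of an integer $m\times n$ matrix $A$ and an integer vector $b$. It is \emph{feasible} if $Ax=b$ for some $x\in\mathbb Z_{\ge0}^n$. The problem is NP-hard, but Lenstra~\cite{Len} solved it in polynomial time for fixed $n$, and Papadimitriou~\cite{Pap} in pseudo-polynomial time for fixed $m$. The latter algorithm was improved in~\cite{EW,JR}.

For non-negative $A$, Cunningham and Geelen~\cite{CG} replaced the bound on $m$ by a bound $k$ on the branch-width of the column matroid of $A$, obtaining the running time $\OO((\nb+1)^{2k}mn+m^2n)$. As noted in~\cite{FPRS}, their method is faster on path decompositions.

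\begin{proposition}[\textbf{Cunningham and Geelen~\cite{CG}}; see~\cite{FPRS}]\label{prop:upper}
Given a path decomposition of width $k$ of the column matroid of a non-negative matrix $A$, one can solve (IP) in time $\OO((\nb+1)^{k+1}mn+m^2n)$.
\end{proposition}

The main result of Fomin, Panolan, Ramanujan and Saurabh~\cite{FPRS} is that this algorithm is essentially optimal under the Strong Exponential Time Hypothesis (SETH). Throughout, SETH means that for no $\delta>0$ can satisfiability of CNF formulas $\psi$ on $N$ variables, \emph{with clauses of arbitrary width}, be decided in time $2^{(1-\delta)N}|\psi|^{\OO(1)}$. This is the form that the reductions of~\cite{FPRS} use. The choice of form now matters, since the stronger hypothesis for fixed clause width has been announced to be false~\cite{OAI,Cla}, while this one remains open~\cite{MIT,KPSXZ}.

In the next two theorems $A$ is non-negative, $k$ is the path-width of its column matroid, $f$ is any function and $\epsilon$ is any positive constant.

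\begin{theorem}[\textbf{Fomin et al.~\cite{FPRS}}]\label{thm:width}
Under SETH, no algorithm solves (IP) in time $f(k)\,(\nb+1)^{(1-\epsilon)k}(mn)^{\OO(1)}$.
\end{theorem}

\begin{theorem}[\textbf{Fomin et al.~\cite{FPRS}}]\label{thm:target}
Under SETH, no algorithm solves (IP) in time $f(\nb)\,(\nb+1)^{(1-\epsilon)k}(mn)^{\OO(1)}$.
\end{theorem}

\begin{corollary}[\cite{FPRS}]\label{cor:bw}
Both theorems remain true when $k$ denotes the branch-width.
\end{corollary}

Our contribution is a simpler proof of these results. The original proof splits the $N$ variables into $c$ blocks and creates two columns for every triple of a clause, a block and an assignment of that block. Each clause thus picks its own assignment, and a chain of consistency constraints forces consecutive clauses to agree. The path-width is bounded by following a cut through the resulting staircase of submatrices, and Theorem~\ref{thm:target} needs a modified matrix with its own width bound.

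We store the assignment only once, in the binary digits of $c$ integer variables, and let each literal read the digit it needs. No assignments are enumerated and no copies have to be kept consistent. The two theorems correspond to two choices of the block length. Figure~\ref{fig:compare} compares the reductions.

\begin{figure}[t]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & Fomin et al.~\cite{FPRS} & This paper\\ \hline\hline
Time of the reduction & $\OO(M^2\,2^{N/c})$ & $|\psi|^{\OO(1)}$\\ \hline
Number of columns & $\OO(M\,2^{N/c})$ & at most $5|\psi|$\\ \hline
Copies of the assignment & one per clause & one\\ \hline
Bound on $\nb$ & $2^{\lceil N/c\rceil}-1$ & $2^{\lceil N/c\rceil}-1$\\ \hline
Bound on the path-width & $c+4$ & $c+4$\\ \hline
Theorem~\ref{thm:target} & modified construction & blocks of length $1$\\ \hline
\end{tabular}
\caption{The two reductions on a formula $\psi$ with $N$ variables, $M$ clauses and $|\psi|$ literal occurrences, for a fixed number $c$ of blocks.}\label{fig:compare}
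\end{figure}

Because our instances have polynomial size, the same proof gives a sharper form of Theorem~\ref{thm:width}.

\begin{theorem}\label{thm:fixed}
Fix an integer $k\ge5$ and a real $\delta>0$. Under SETH, no algorithm solves (IP) on non-negative matrices of path-width at most $k$ in time $(\nb+1)^{k-4-\delta}(mn)^{\OO(1)}$. This holds even if a path decomposition of width at most $k$ is supplied and the degree of the polynomial depends on $k$.
\end{theorem}

Several ingredients come from earlier work. From~\cite{FPRS} we keep the encoding of a block by an integer, the use of complements to avoid negative coefficients, the choice of exactly one witness per clause, and the counting of rows that cross a cut. Ganian and Ordyniak~\cite{GO} stored a whole solution in a few global variables and read it through private quotient and remainder variables. They used residues modulo primes to prove NP-hardness for bounded treedepth. We use binary digits, which waste none of the range of a variable. That a central set with small gadgets attached can suffice for tight width lower bounds is the theme of Esmer, Focke, Marx and Rz\k{a}\.zewski~\cite{EFMR}. Switching a bound on and off with a $0/1$ variable is the textbook ``big-$M$'' device.

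A related lower bound, for a fixed number of constraints, is due to Jansen and Rohwedder~\cite{JR}. It is derived from the work of Abboud, Bringmann, Hermelin and Shabtay on Subset Sum~\cite{ABHS}, and so rests on the fixed-width hypothesis. Our proofs use none of these results.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:lb} contains the reduction and the proofs of all the lower bounds. Section~\ref{sec:ub} recalls the matching algorithm, which the lower bounds do not need.

\section{Preliminaries}\label{sec:prel}

\noindent\textbf{Notation.}
We write $A_j$ for the $j$th column of $A$ and $[j]$ for $\{1,\dots,j\}$. Binary digits are numbered from $0$. Thus digit $t$ of an integer $a\ge0$ equals $\sigma\in\{0,1\}$ if and only if
\begin{equation}\label{eq:digit}
a=2^{t+1}q+2^t\sigma+r\qquad\text{for some integers } q\ge0 \text{ and } 0\le r<2^t.
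\end{equation}

\medskip\noindent\textbf{Branch-width and path-width.}
Let $E$ be the set of columns of $A$. For $X\subseteq E$, let $\rk(X)$ be the dimension of $\spn(X)$ over $\mathbb R$, and put
\[
\lambda(X)=\rk(X)+\rk(E\setminus X)-\rk(E)+1=\dim\bigl(\spn(X)\cap\spn(E\setminus X)\bigr)+1 .
\]
A \emph{branch decomposition} of the column matroid is a tree with leaf set $E$ whose other vertices have degree three. Each edge splits the leaves into sets $X$ and $E\setminus X$, and the \emph{width} of the decomposition is the largest value $\lambda(X)$ that arises. A \emph{path decomposition} is one whose tree is a caterpillar. \emph{Branch-width} and \emph{path-width} are the corresponding minimum widths, so the first is at most the second.

A path decomposition amounts to an ordering of the columns: its edges cut off the prefixes of the ordering and the single columns. A single column has $\lambda\le2$. Hence, for $k\ge2$, an ordering has width at most $k$ exactly when $\lambda(X)\le k$ for every prefix $X$.

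\medskip\noindent\textbf{CNF-SAT and SETH.}
The size $|\psi|$ of a CNF formula is its number of literal occurrences. We assume that $\psi$ has at least one clause, that no clause is empty, and that every variable occurs. The hypothesis stated in the introduction (see also~\cite{CDL}) is implied by the fixed-width hypothesis of Impagliazzo and Paturi~\cite{IP}, so our theorems hold under either definition of SETH.

\section{Lower bounds for path-width under SETH}\label{sec:lb}

\subsection{Overview of the reduction}

All the lower bounds follow from one unconditional statement.

\begin{lemma}\label{lem:main}
Given a CNF formula $\psi$ on $N$ variables and an integer $1\le\ell\le N$, one can construct in time $|\psi|^{\OO(1)}$ an instance $Ax=b$ of (IP) and an ordering of its columns such that
\begin{enumerate}
\item[(a)] $A$ is non-negative, $m\le3|\psi|$, $n\le5|\psi|$ and $\nb=2^\ell-1$;
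\item[(b)] the instance is feasible if and only if $\psi$ is satisfiable;
\item[(c)] the ordering has width at most $\lceil N/\ell\rceil+4$.
\end{enumerate}
\end{lemma}

A literal says that some digit of some $\ell$-digit number $a$ has a given value, and by~\eqref{eq:digit} this is a linear condition. For example, let $\ell=3$, let $a=7-z$, and consider
\[
z+4q+2w+r=7,\qquad r+6w+s=7
\]
in non-negative integers. With $w=0$ the system is solvable for every $a\in\{0,\dots,7\}$. With $w=1$ it forces $r\le1$, so it is solvable exactly for $a\in\{2,3,6,7\}$, that is, when digit $1$ of $a$ is set. We give every literal occurrence such a test and ask every clause to switch on one of its tests.

\subsection{Proof of Lemma~\ref{lem:main}}

\noindent\textbf{Construction.}
Put $c=\lceil N/\ell\rceil$ and $d=2^\ell-1$. Split the variables of $\psi$ into $c$ non-empty blocks of size at most $\ell$, and number the variables of each block from $0$. Integers $a_1,\dots,a_c\in\{0,\dots,d\}$ \emph{encode} the assignment that gives variable $t$ of block $i$ the value of digit $t$ of $a_i$. Every assignment has an encoding. A literal occurrence has \emph{type} $(i,t,\sigma)$ if it is true exactly when variable $t$ of block $i$ has the value $\sigma$.

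The program has \emph{global} variables $z_1,\dots,z_c$, where $z_i$ stands for $d-a_i$, and four \emph{private} variables $q_o,r_o,s_o,w_o$ for each literal occurrence $o$. For each occurrence $o$, of type $(i,t,\sigma)$, it has the equations
\begin{align}
z_i+2^{t+1}q_o+2^t\sigma\,w_o+r_o&=d,\label{eq:read}\\
r_o+(2^\ell-2^t)\,w_o+s_o&=d,\label{eq:switch}
\end{align}
and for each clause $C$ the equation
\begin{equation}\label{eq:clause}
\sum_{o\in C}w_o=1 .
\end{equation}
Order the columns as follows. The global variables come first. The private variables follow clause by clause and, within a clause, occurrence by occurrence.

There are at most $3|\psi|$ equations and $c+4|\psi|\le5|\psi|$ variables. All coefficients are non-negative and have at most $N+1$ binary digits. This gives the time bound and~(a).

\begin{proof}[Proof of (b)]
Suppose that $a_1,\dots,a_c$ encode a satisfying assignment. Set $z_i=d-a_i$ and choose one true occurrence in each clause. For a chosen occurrence $o$ of type $(i,t,\sigma)$, take $q_o$ and $r_o$ from~\eqref{eq:digit} with $a=a_i$, and set $w_o=1$ and $s_o=2^t-1-r_o$. For any other occurrence $o$ of type $(i,t,\sigma)$, set $w_o=q_o=0$, $r_o=a_i$ and $s_o=d-a_i$. These values are non-negative and satisfy \eqref{eq:read}--\eqref{eq:clause}.

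Conversely, take a solution and put $a_i=d-z_i$. Every $z_i$ appears in some equation~\eqref{eq:read}, so $0\le a_i\le d$ and these numbers encode an assignment. By~\eqref{eq:clause}, each clause has an occurrence $o$ with $w_o=1$. Let $(i,t,\sigma)$ be its type. Then \eqref{eq:switch} gives $r_o<2^t$, and \eqref{eq:read} gives $a_i=2^{t+1}q_o+2^t\sigma+r_o$. By~\eqref{eq:digit}, digit $t$ of $a_i$ is $\sigma$, so the clause is satisfied.
\end{proof}

\begin{proof}[Proof of (c)]
Cut the ordering into a prefix $X$ and the remainder $Y$, and let $X'$ and $Y'$ be the private columns in $X$ and $Y$. Say that a row \emph{crosses} if it has a non-zero entry in $X'$ and one in $Y'$. The private columns of an occurrence are consecutive, and so are those of a clause. The cut therefore splits at most one occurrence and at most one clause, so at most three rows cross: two for the occurrence and one for the clause.

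A vector in $\spn(X')\cap\spn(Y')$ is zero in every row that does not cross. Hence
\[
\rk(X')+\rk(Y')-\rk(X'\cup Y')\le3 .
\]
Putting back the $c$ global columns raises the sum of the first two ranks by at most $c$ and does not lower the third. Thus $\lambda(X)\le3+c+1=c+4$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $p=k-4$. We may assume $\delta<p$. Apply Lemma~\ref{lem:main} with $\ell=\lceil N/p\rceil$. Then $\lceil N/\ell\rceil\le p$, so the ordering has width at most $k$. An algorithm as in the theorem would decide satisfiability of $\psi$ in time
\[
2^{\ell(p-\delta)}|\psi|^{\OO(1)}\le 2^{p}\cdot2^{(1-\delta/p)N}|\psi|^{\OO(1)},
\]
contradicting SETH.
\end{proof}

In the remaining proofs we may assume $\epsilon<1$.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $k_0=\lceil5/\epsilon\rceil$. On matrices of path-width $k\le k_0$, the factor $f(k)$ is bounded by a constant and $(1-\epsilon)k\le k_0-5$. The algorithm would contradict Theorem~\ref{thm:fixed} for width $k_0$ and $\delta=1$.
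\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Apply Lemma~\ref{lem:main} with $\ell=1$. Then $\nb=1$ and $k\le N+4$, so the algorithm would decide satisfiability of $\psi$ in time $f(1)\,2^{(1-\epsilon)(N+4)}|\psi|^{\OO(1)}$, contradicting SETH.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bw}]
The last two proofs use only upper bounds on $k$, and the branch-width is at most the path-width.
\end{proof}

\begin{remark}
If $t=\ell-1$, then \eqref{eq:read} forces $q_o=0$. Deleting these columns affects none of the arguments and leaves every entry of $A$ at most $\nb$. In particular, Theorem~\ref{thm:target} holds for $0/1$ matrices with $b$ the all-ones vector, as it does in~\cite{FPRS}.
\end{remark}

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:ub}

For completeness we recall the dynamic program of~\cite{CG} along an ordering $A_1,\dots,A_n$ of width $k$. Time is measured in arithmetic operations. Let $d=\nb$, and assume $b\ge0$, since otherwise the instance is infeasible.

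For $0\le j\le n$, let $W_j=\spn(A_{j+1},\dots,A_n)$, and let $P_j$ be the set of non-negative vectors in $W_j$ of the form $b-\sum_{i\le j}x_iA_i$ with all $x_i\in\mathbb Z_{\ge0}$. As $W_n=\{0\}$, the instance is feasible exactly when $P_n\ne\emptyset$. We have $P_0=\{b\}\cap W_0$. Since $A$ is non-negative, $P_j\subseteq\{0,\dots,d\}^m$, and
\[
P_j=\{v-xA_j : v\in P_{j-1},\ x\in\{0,\dots,d\}\}\cap\mathbb Z_{\ge0}^m\cap W_j .
\]
Any two members of $P_j$ differ by a vector of $\spn(A_1,\dots,A_j)\cap W_j$. This space has dimension at most $k-1$, so its projection onto some set of at most $k-1$ coordinates is injective. Hence $|P_j|\le(d+1)^{k-1}$, and each step examines at most $(d+1)^k$ candidates.

Gaussian elimination on the columns, from last to first, takes time $\OO(m^2n)$. It yields $TA$ and $Tb$ for an invertible matrix $T$ that maps each $W_j$ onto the span of the first $\dim W_j$ unit vectors. Storing $Tv$ with each $v$, we can form and test a candidate in time $\OO(m)$. Duplicates are removed by radix sort. The total time is $\OO((d+1)^kmn+m^2n)$, which is within the claimed bound.\qed

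\section{Conclusion}

For a given path decomposition of fixed width $k\ge5$, Theorem~\ref{thm:fixed} and Section~\ref{sec:ub} place the best exponent of $\nb$ between $k-4$ and $k$, assuming SETH. What is its exact value? For branch-width, the gap between $k$ and $2k$ pointed out in~\cite{FPRS} is not addressed by our proof. Narrowing it from below would need different instances, because ours come with a path decomposition and are solved by the algorithm of Section~\ref{sec:ub}.

\begin{thebibliography}{99}\small

\bibitem{ABHS} A.~Abboud, K.~Bringmann, D.~Hermelin and D.~Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. \emph{ACM Trans. Algorithms} 18(1), 2022.

\bibitem{Cla} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript, October 2026.

\bibitem{CG} W.~H. Cunningham and J.~Geelen. On integer programming and the branch-width of the constraint matrix. \emph{IPCO 2007}, 158--166.

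\bibitem{CDL} M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi, S.~Saurabh and M.~Wahlstr\"om. On problems as hard as CNF-SAT. \emph{ACM Trans. Algorithms} 12(3), 2016.

\bibitem{EW} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{SODA 2018}.

\bibitem{EFMR} B.~C. Esmer, J.~Focke, D.~Marx and P.~Rz\k{a}\.zewski. Fundamental problems on bounded-treewidth graphs: the real source of hardness. \emph{ICALP 2024}.

\bibitem{FPRS} F.~V. Fomin, F.~Panolan, M.~S. Ramanujan and S.~Saurabh. On the optimality of pseudo-polynomial algorithms for integer programming. \emph{ESA 2018}; \emph{Math. Program.}, 2023, 561--593. Our comparisons refer to arXiv:1607.05342.

\bibitem{GO} R.~Ganian and S.~Ordyniak. The complexity landscape of decompositional parameters for ILP. \emph{Artificial Intelligence}, 2018. arXiv:1809.00585.

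\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.} 62(2):367--375, 2001.

\bibitem{JR} K.~Jansen and L.~Rohwedder. On integer programming, discrepancy, and convolution. arXiv:1803.04744. Preliminary version in \emph{ITCS 2019}.

\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{Len} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8(4):538--548, 1983.

\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{Pap} C.~H. Papadimitriou. On the complexity of integer programming. \emph{J. ACM} 28(4):765--768, 1981.

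\end{thebibliography}

\end{document}
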